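\documentclass[oneside,english]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\he}{\hat{\mathbf{e}}}
\newcommand{\hn}{\hat{\mathbf{n}}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Nearly optimal cooling of a disc by disjoint eddies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tobasco showed that the least thermal dissipation an incompressible flow of mean
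enstrophy $\Pe^{2}$ can achieve in an internally heated disc lies between multiples
of $\Pe^{-2/3}$ and $\Pe^{-2/3}\log^{4/3}\Pe$. We give a short, self-contained proof.
The maximum principle reduces the upper bound for a general space- and time-dependent
source to the case of a constant one. For a constant source, we replace branching
flows by a ``relay'' of disjointly supported eddies. Different scales then produce no
cross terms, and the error in the heat flux is given by a one-line formula. The
argument needs fewer hypotheses than the original, and shows that one steady flow,
chosen without knowledge of the source, achieves the upper bound.
\end{abstract}

\maketitle

\section{Introduction}

Heat released inside a vessel with cold walls escapes faster if the fluid in the
vessel is stirred. Stirring a viscous fluid takes power, however, in proportion to
the enstrophy of the flow. How much cooling can a given amount of power buy?
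Questions of this kind descend from the bounds on turbulent convection of Howard,
Busse, and Doering and Constantin \cite{Howard,Busse,DC}. They were posed as design
problems in \cite{HCD} for a layer between hot and cold walls, and in
\cite{MDTY,IV} for internal heating.

For the layer, Doering and Tobasco \cite{TD,DT} came within a logarithm of the
optimal transport using convection rolls that branch towards the walls, and Kumar
\cite{Kumar} removed the logarithm in three dimensions. Tobasco \cite{Tobasco}
adapted the branching construction to a disc with a general heat source. Later work
on internal heating treats balanced sources and sinks \cite{SFT} and
energy-constrained flows \cite{BF}, but we know of no second proof of the theorem in
\cite{Tobasco}. Our purpose is to give a much shorter one.

In non-dimensional variables the problem is as follows. Let $D\subset\mathbb{R}^{2}$
be the unit disc. Given a source $f(\bx,t)$ and a velocity $\bu(\bx,t)$, the
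temperature solves
\begin{equation}\label{eq:adv-diff}
\begin{cases}
\partial_{t}T+\bu\cdot\nabla T=\Delta T+f & \text{in }D\\
T=0 & \text{at }\partial D
\end{cases}
\end{equation}
with arbitrary initial data $T_{0}\in L^{2}(D)$. Velocities are always
divergence-free and tangent to $\partial D$. Writing $\avg{\cdot}$ for the limit
superior average over space and long times, we ask how small $\avg{|\nabla T|^{2}}$
can be when $\avg{|\nabla\bu|^{2}}=\Pe^{2}$.

\begin{thm}\label{thm:main}
Suppose that $\langle\|f\|_{L^{\infty}(D)}^{2}\rangle<\infty$ and $\avg{f}>0$. There
is a constant $c(f)$ such that, for all $\Pe\geq c(f)$,
\[
\avg{f}^{2}\frac{1}{\Pe^{2/3}}\ \lesssim
\inf_{\substack{\bu(\bx,t)\\ \avg{|\nabla\bu|^{2}}=\Pe^{2}\\
\bu\cdot\hn=0\text{ at }\partial D}}\avg{|\nabla T|^{2}}
\ \lesssim\ \avg{\|f\|_{L^{\infty}(D)}^{2}}\frac{\log^{4/3}\Pe}{\Pe^{2/3}}
\]
with numerical implicit constants. The upper bound is achieved by a steady velocity
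$\bu_{\Pe}\in C_{c}^{\infty}(D;\mathbb{R}^{2})$ that does not depend on $f$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Tobasco}, together with the dependence of the
prefactors on $f$ recorded there. Indeed, that result assumes
$\avg{|f|^{2}+|\nabla f|^{2}+|\nabla\nabla f|^{2}}<\infty$, and the Sobolev embedding
$H^{2}(D)\subset L^{\infty}(D)$ gives
\[
\avg{\|f\|_{L^{\infty}(D)}^{2}}\lesssim\avg{|f|^{2}+|\nabla f|^{2}+|\nabla\nabla f|^{2}}.
\]
Its further hypothesis on the growth of $f$ in time is not needed. We write $\inf$
where \cite{Tobasco} writes $\min$; in both papers the lower bound is proved for
every admissible flow, and the upper bound for one.
\end{rem}

\begin{rem}
Since $\bu_{\Pe}$ is compactly supported, the theorem also holds in the class of
no-slip velocities.
\end{rem}

The difficulty lies in the upper bound. The proof in \cite{Tobasco} couples
\eqref{eq:adv-diff} to its adjoint to obtain a non-local variational principle, splits
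the non-local term into a radial flux and a quadratic form, and estimates both for
branching rolls whose amplitudes are modulated by $f$. Most of the labor goes into
the derivatives of $f$ and the cross terms between rolls of different sizes. A more
direct route to such variational principles appears in \cite{SFT}, but it has no
bearing on these estimates. We avoid them by two observations.

The first is that, for a steady flow, uniform heating is the worst case among sources
of a given size. This follows from the maximum principle. It lets us design the flow
for $f=1$, after which neither time nor $f$ appears in the construction.

The second is that the flow need not branch. We use $n$ generations of thin vertical
eddies, with each generation half as wide as the last and four times closer to the
wall. Every eddy occupies only the middle third of its horizontal period. If a number
lies in the middle third modulo one then its double does not, so each generation fits
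into the gaps of the previous one (see Figure \ref{fig:relay}). All cross terms
therefore vanish identically. No fluid passes between generations. Instead, heat is
handed on by conduction where they run side by side, and so we speak of a
\emph{relay flow}. The $n\sim\log\Pe$ generations contribute equally to our estimates,
which accounts for the logarithm.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.95]
\draw[very thick] (0,3.6)--(8,3.6);
\node[right] at (8.1,3.6) {\small cold wall};
\foreach \j in {0,1}
  \draw[fill=black!30] ({2+4*\j},1.1) ellipse (0.6 and 1.1);
\foreach \j in {0,...,3}
  \draw[fill=black!17] ({1+2*\j},2.1) ellipse (0.3 and 0.9);
\foreach \j in {0,...,7}
  \draw[fill=black!5] ({0.5+\j},2.9) ellipse (0.15 and 0.5);
\node[right] at (8.1,1.0) {\small generation $n-2$};
\node[right] at (8.1,2.0) {\small generation $n-1$};
\node[right] at (8.1,2.9) {\small generation $n$};
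\end{tikzpicture}
\caption{The last three generations of a relay flow near the top of the disc
(schematic). The fluid outside the eddies is at rest.}\label{fig:relay}
\end{figure}

Several ingredients are borrowed. The sizes of our eddies follow the law
``width $\propto$ square root of the distance to the wall'' found in
\cite{TD,DT,Tobasco}, and the final rescaling and choice of parameters are as in those
papers. The inequality \eqref{eq:steady-bound} below is a local form of the steady
variational upper bound of \cite{Tobasco}, which has its roots in homogenization
\cite{AM,FP}; like \cite{SFT}, we prove it without an adjoint. That the steady
uniformly heated problem, or equivalently a mean exit time, controls unsteady cooling
is a theme of \cite{MDTY}. Removing interactions by making supports disjoint is the
idea behind the Mikado flows of convex integration \cite{DS,MS}, and separated pipes
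are used for three-dimensional heat transport in \cite{Kumar}. The property of the
middle third is familiar from Erd\H{o}s's work on sum-free sets \cite{Erdos}. For the
lower bound we claim no new idea: we take the boundary layer cutoff of \cite{Tobasco}
and test the equation against it directly, in the manner of \cite{TDG,STD}.

Section \ref{sec:bounds} reduces the upper bound to the construction of three fields,
and then proves the lower bound. Section \ref{sec:relay} constructs those fields and
finishes the proof of Theorem \ref{thm:main}.

\subsection{Notation}

The inequality $X\lesssim Y$ means that $X\leq CY$ for a numerical constant $C$.
Points are denoted by $\bx=(x,y)$, with $r=|\bx|$, $\he_{r}=\bx/r$, and
$\he_{y}=(0,1)$. We set $\nabla^{\perp}=(-\partial_{y},\partial_{x})$. The outward
normal to $\partial D$ is $\hn$, and averages are written as
\[
\fint_{D}\varphi=\frac{1}{\pi}\int_{D}\varphi\,d\bx,\qquad
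\avg{\varphi}_{\tau}=\frac{1}{\tau}\int_{0}^{\tau}\fint_{D}\varphi\,dt,\qquad
\avg{\varphi}=\limsup_{\tau\to\infty}\,\avg{\varphi}_{\tau}.
\]
Solutions of \eqref{eq:adv-diff} are the usual weak ones. That is,
$T\in L_{\text{loc}}^{2}([0,\infty);H_{0}^{1}(D))$ obeys the weak form of the equation
and the energy inequality,
\begin{gather}
\avg{f\xi}_{\tau}=\avg{(\nabla T-T\bu)\cdot\nabla\xi}_{\tau}
+\frac{1}{\tau}\fint_{D}(T(\tau)-T_{0})\xi,\label{eq:weak}\\
\frac{1}{2\tau}\fint_{D}|T(\tau)|^{2}+\avg{|\nabla T|^{2}}_{\tau}
\leq\frac{1}{2\tau}\fint_{D}|T_{0}|^{2}+\avg{fT}_{\tau},\label{eq:energy}
\end{gather}
for all $\tau>0$ and $\xi\in H_{0}^{1}(D)$.

\section{Test function bounds on cooling}\label{sec:bounds}

Our first result says that a steady flow cools every source well, provided it can
carry away a uniform source by advecting some function $\eta$ with a small gradient,
up to a small leftover flux $\bfm$.

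\begin{prop}\label{prop:bound}
Let $\bu\in C_{c}^{\infty}(D;\mathbb{R}^{2})$ be steady and divergence-free, and let
$\eta\in C_{c}^{\infty}(D)$ and $\bfm\in C^{\infty}(\overline{D};\mathbb{R}^{2})$ satisfy
\begin{equation}\label{eq:balance}
\bu\cdot\nabla\eta+\nabla\cdot\bfm=1\quad\text{in }D.
\end{equation}
Then, for every source with $\langle\|f\|_{L^{\infty}(D)}^{2}\rangle<\infty$,
\[
\avg{|\nabla T|^{2}}\leq\avg{\|f\|_{L^{\infty}(D)}^{2}}
\fint_{D}\left(|\bfm|^{2}+|\nabla\eta|^{2}\right).
\]
\end{prop}

\begin{proof}
Let $S(t)$ be the semigroup on $L^{2}(D)$ generated by $\Delta-\bu\cdot\nabla$ with
zero Dirichlet conditions. We use three textbook facts \cite[Chapter 7]{Evans}: its
norm decays exponentially (by the energy and Poincar\'e inequalities), it preserves
order (by the maximum principle), and $T$ is given by Duhamel's formula
$T(t)=S(t)T_{0}+\int_{0}^{t}S(t-s)f(s)\,ds$.

By the decay, $h=\int_{0}^{\infty}S(t)1\,dt$ is the solution in $H_{0}^{1}(D)$ of the
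uniformly heated problem
\begin{equation}\label{eq:uniform}
\bu\cdot\nabla h=\Delta h+1.
\end{equation}
Testing \eqref{eq:uniform} against $h$, we find that the kernel
$K(t)=\fint_{D}S(t)1\geq0$ has
\[
\int_{0}^{\infty}K\,dt=\fint_{D}h=\fint_{D}|\nabla h|^{2}.
\]
Put $M(t)=\|f(t)\|_{L^{\infty}(D)}$. Since $S$ preserves order,
$|S(t-s)f(s)|\leq M(s)S(t-s)1$. Hence,
\[
\avg{fT}_{\tau}\leq\frac{1}{\tau}\int_{0}^{\tau}M(t)\fint_{D}|S(t)T_{0}|\,dt
+\frac{1}{\tau}\int_{0}^{\tau}\int_{0}^{t}M(t)K(t-s)M(s)\,ds\,dt.
\]
The first term is $O(\tau^{-1/2})$ by the Cauchy--Schwarz inequality, as
$\int_{0}^{\tau}M^{2}=O(\tau)$ and $S(t)T_{0}$ decays exponentially. The second is at
most $\avg{M^{2}}_{\tau}\int_{0}^{\infty}K$, as $2M(t)M(s)\leq M(t)^{2}+M(s)^{2}$.
By \eqref{eq:energy},
\begin{equation}\label{eq:worst-case}
\avg{|\nabla T|^{2}}\leq\avg{M^{2}}\fint_{D}|\nabla h|^{2}.
\end{equation}

It remains to estimate $h$. Subtracting \eqref{eq:balance} from \eqref{eq:uniform}
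gives $\bu\cdot\nabla(h-\eta)=\nabla\cdot(\nabla h+\bfm)$. When this is tested against
$h-\eta$ the advection term drops out, leaving
\[
0=2\fint_{D}(\nabla h+\bfm)\cdot(\nabla h-\nabla\eta)
=\fint_{D}\left(|\nabla h|^{2}+|\nabla h+\bfm-\nabla\eta|^{2}
-|\bfm|^{2}-|\nabla\eta|^{2}\right).
\]
Therefore
\begin{equation}\label{eq:steady-bound}
\fint_{D}|\nabla h|^{2}\leq\fint_{D}\left(|\bfm|^{2}+|\nabla\eta|^{2}\right),
\end{equation}
and the claim follows from \eqref{eq:worst-case}.
\end{proof}

The lower bound, which concerns all admissible flows, steady or not, also comes from
a single test function. It expresses the fact that the heat must cross a thin layer
at the wall in which the normal velocity is small.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\Pe\geq3$, so that $\delta=\Pe^{-2/3}<1/2$. Set
\[
\xi=\min\left\{1,\frac{1-r}{\delta}\right\}\quad\text{and}\quad A=\{1-\delta<r<1\}.
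\]
Then $|A|\lesssim\delta$, $\nabla\xi=-\he_{r}/\delta$ on $A$, and $\xi=1$ elsewhere in
$D$. Both $T$ and $\bu\cdot\he_{r}$ vanish at $r=1$, and
$\partial_{r}(\bu\cdot\he_{r})=(\partial_{r}\bu)\cdot\he_{r}$. Poincar\'e's inequality
along rays thus gives
\[
\|T\|_{L^{2}(A)}\lesssim\delta\|\nabla T\|_{L^{2}(D)}\quad\text{and}\quad
\|\bu\cdot\he_{r}\|_{L^{2}(A)}\lesssim\delta\|\nabla\bu\|_{L^{2}(D)}
\]
at a.e.\ time. By the Cauchy--Schwarz inequality in space and time,
\[
\left|\avg{(\nabla T-T\bu)\cdot\nabla\xi}_{\tau}\right|\lesssim
\left(\delta^{-1/2}+\delta\avg{|\nabla\bu|^{2}}_{\tau}^{1/2}\right)
\avg{|\nabla T|^{2}}_{\tau}^{1/2}
\quad\text{and}\quad
\left|\avg{f(1-\xi)}_{\tau}\right|\lesssim\delta^{1/2}\avg{|f|^{2}}_{\tau}^{1/2}.
\]
Next, \eqref{eq:energy} and the inequalities of Poincar\'e and Young show that
\[
\fint_{D}|T(\tau)|^{2}\lesssim\fint_{D}|T_{0}|^{2}+\tau\avg{|f|^{2}}_{\tau}=O(\tau),
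\]
so the last term in \eqref{eq:weak} tends to zero. Letting $\tau\to\infty$ in
\eqref{eq:weak}, and noting that $\delta^{-1/2}=\delta\,\Pe=\Pe^{1/3}$, we arrive at
\[
\avg{f}\lesssim\Pe^{-1/3}\avg{|f|^{2}}^{1/2}+\Pe^{1/3}\avg{|\nabla T|^{2}}^{1/2}.
\]
The first term on the right can be absorbed into the left once $\Pe$ exceeds a
numerical multiple of $\avg{|f|^{2}}^{3/2}/\avg{f}^{3}$. This and the requirement
$\Pe\geq3$ define $c(f)$. Squaring gives the bound.
\end{proof}

\section{Steady relay flows for enstrophy-constrained cooling}\label{sec:relay}

We now solve \eqref{eq:balance}. Section \ref{subsec:def} defines the flows, Section
\ref{subsec:est} finds and estimates their leftover flux, and Section \ref{subsec:opt}
selects the number of generations.

\subsection{Relay flows}\label{subsec:def}

Fix three smooth functions on $\mathbb{R}$, once and for all:
\begin{itemize}
\item a step $\phi$, with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[2,\infty)$;
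\item a cutoff $\zeta$ supported in $(\frac{3}{4},12)$, with $\zeta=1$ on $[1,8]$;
\item a $1$-periodic profile $\Psi$ supported in
$E=(\frac{1}{3},\frac{2}{3})+\mathbb{Z}$, with $\int_{0}^{1}(\Psi')^{2}=1$.
\end{itemize}
We measure distance to the wall by $d=1-r^{2}$. Given an integer $n\geq1$, define for
$k=1,\dots,n$
\begin{align*}
l_{k}&=2^{-n-k}, & g_{k}&=y\left[\phi(4^{k}d)-\phi(4^{k-1}d)\right],\\
\psi_{k}&=l_{k}\,\zeta(4^{k}d)\,\Psi(x/l_{k}), & \eta_{k}&=g_{k}\,\Psi'(x/l_{k}).
\end{align*}
The relay flow and its test function are
\[
\bv=\sum_{k=1}^{n}\nabla^{\perp}\psi_{k}\quad\text{and}\quad\eta=\sum_{k=1}^{n}\eta_{k}.
\]
They are smooth and compactly supported in $D$, and $\nabla\cdot\bv=0$. To interpret
$g_{k}$, note that the flux $y\he_{y}$ has divergence one. The part of it assigned to
the $k$th generation is $g_{k}\he_{y}$.

The support of $g_{k}$ lies in $\{1\leq4^{k}d\leq8\}$. In particular, $g_{k}$,
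$\psi_{k}$, and $\eta_{k}$ are all supported in
\[
A_{k}=\left\{\bx\in D:\tfrac{3}{4}<4^{k}d<12\right\}.
\]
These sets have area $|A_{k}|\lesssim4^{-k}$, and $A_{j}\cap A_{k}=\emptyset$ for
$|j-k|\geq2$ because $12=4^{2}\cdot\frac{3}{4}$.

\begin{lem}\label{lem:disjoint}
The sets $B_{k}=\{\bx\in A_{k}:x/l_{k}\in E\}$, which contain the supports of
$\psi_{k}$ and $\eta_{k}$, are pairwise disjoint.
\end{lem}

\begin{proof}
Only consecutive indices need to be checked. If $x/l_{k}\in E$, then
$x/l_{k+1}=2x/l_{k}$ belongs to $(\frac{2}{3},\frac{4}{3})+\mathbb{Z}$, which does not
meet $E$.
\end{proof}

One consequence is that $\bv\not\equiv\mathbf{0}$: the generations cannot cancel, and
on $\{r\leq\frac{1}{2}\}$ the function $\psi_{1}=l_{1}\Psi(x/l_{1})$ is not constant.

\subsection{Bounds on relay flows}\label{subsec:est}

\begin{prop}\label{prop:relay}
There exists $\bfm\in C^{\infty}(\overline{D};\mathbb{R}^{2})$ such that
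$\bv\cdot\nabla\eta+\nabla\cdot\bfm=1$ and
\[
\fint_{D}|\bfm|^{2}\lesssim n4^{-n}.
\]
Moreover,
\[
\fint_{D}|\nabla\bv|^{2}+\fint_{D}|\nabla\eta|^{2}\lesssim n4^{n}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:disjoint}, and since $\zeta=1$ and $\zeta'=0$ on $[1,8]$, we have
$\bv=\nabla^{\perp}\psi_{k}=\Psi'(x/l_{k})\he_{y}$ on the support of $\eta_{k}$. Thus
\[
\bv\cdot\nabla\eta_{k}=\Psi'(x/l_{k})^{2}\,\partial_{y}g_{k}\quad\text{in }D.
\]
The function $W(s)=\int_{0}^{s}\left((\Psi')^{2}-1\right)$ is periodic, and hence
bounded. Set
\[
\bfm_{k}=l_{k}W(x/l_{k})\nabla^{\perp}g_{k}.
\]
As $\nabla^{\perp}g_{k}$ is divergence-free,
$\nabla\cdot\bfm_{k}=-W'(x/l_{k})\partial_{y}g_{k}$, and so
\begin{equation}\label{eq:one-generation}
\bv\cdot\nabla\eta_{k}+\nabla\cdot\bfm_{k}=\partial_{y}g_{k}.
\end{equation}
The sum of the $g_{k}$ telescopes to $y\phi(4^{n}d)$, because $\phi(d)=0$ in $D$. We
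leave the rest of the flux to a boundary layer, by taking
\[
\bfm=\bfm_{\text{bl}}+\sum_{k=1}^{n}\bfm_{k}\quad\text{with}\quad
\bfm_{\text{bl}}=y\left[1-\phi(4^{n}d)\right]\he_{y}.
\]
Summing \eqref{eq:one-generation} now gives
$\bv\cdot\nabla\eta+\nabla\cdot\bfm=\partial_{y}y=1$.

For the estimates, observe that the derivatives of order $j\leq2$ of $\zeta(4^{k}d)$
and $g_{k}$ are $\lesssim4^{jk}$, and that $4^{k}\leq1/l_{k}$ since $k\leq n$. By the
product rule,
\[
|\nabla\nabla\psi_{k}|+|\nabla\eta_{k}|\lesssim\frac{1}{l_{k}}=2^{k+n}
\quad\text{and}\quad|\bfm_{k}|\lesssim4^{k}l_{k}=2^{k-n}.
\]
These fields vanish outside $A_{k}$, whose area is $\lesssim4^{-k}$. Therefore
\[
\int_{D}\left(|\nabla\nabla\psi_{k}|^{2}+|\nabla\eta_{k}|^{2}\right)\lesssim4^{n}
\quad\text{and}\quad\int_{D}|\bfm_{k}|^{2}\lesssim4^{-n}.
\]
Likewise $\int_{D}|\bfm_{\text{bl}}|^{2}\lesssim4^{-n}$, as $\bfm_{\text{bl}}$ is
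bounded and vanishes for $d\geq2\cdot4^{-n}$. No point lies in more than two of the
$A_{k}$, so summing over $k$ completes the proof.
\end{proof}

\subsection{Nearly optimal relay flows}\label{subsec:opt}

All that is left is to set the speed of the flow and the value of $n$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $\Pe\geq3$, and let $n$ be the least integer with
\[
4^{n}\geq\frac{\Pe^{2/3}}{\log^{1/3}\Pe}.
\]
Then $1\leq n\lesssim\log\Pe$, and $4^{n}$ is at most four times the right-hand side.
With $\bv$, $\eta$, and $\bfm$ as in Proposition \ref{prop:relay}, define
\[
\bu_{\Pe}=\lambda\bv\quad\text{where}\quad
\lambda=\Pe\left(\fint_{D}|\nabla\bv|^{2}\right)^{-1/2}.
\]
This velocity is steady, smooth, compactly supported, and independent of $f$. Its mean
enstrophy is exactly $\Pe^{2}$. The triple $(\bu_{\Pe},\eta/\lambda,\bfm)$ satisfies
\eqref{eq:balance}, and
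\[
\fint_{D}\left(|\bfm|^{2}+\frac{|\nabla\eta|^{2}}{\lambda^{2}}\right)
=\fint_{D}|\bfm|^{2}+\frac{1}{\Pe^{2}}\fint_{D}|\nabla\bv|^{2}\fint_{D}|\nabla\eta|^{2}
\lesssim\frac{n}{4^{n}}+\frac{(n4^{n})^{2}}{\Pe^{2}}
\lesssim\frac{\log^{4/3}\Pe}{\Pe^{2/3}}.
\]
Proposition \ref{prop:bound} now yields the upper bound, and with it the theorem.
\end{proof}

\begin{rem}
The upper bound made no use of the symmetry of the disc. Let
$\Omega\subset\mathbb{R}^{N}$, $N\geq2$, be a smooth bounded domain. Choose
$d\in C^{\infty}(\overline{\Omega})$ comparable to the distance to $\partial\Omega$,
with $\max d=1$, and let $x$, $y$, and $\nabla^{\perp}$ refer to the first two
coordinates. Since $\{d<s\}$ has volume $O(s)$, the same proof gives the same upper
bound for large $\Pe$, with a constant depending on $\Omega$. Our argument does not
decide whether the logarithm is necessary in two dimensions, as conjectured in
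\cite{Tobasco}.
\end{rem}

\end{document}
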